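\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{octopus}{Octopus inequality}
\newtheorem*{scheme}{Induction scheme}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\lmin}{\lambda_{\min}}

\title[Second eigenspace of the interchange process]
{A short proof of the uniqueness of the second eigenspace of the interchange process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belotserkovskiy and Chen proved that the spectral gap of the interchange process on a connected weighted graph is attained only in the standard representation, unless the graph is a $4$-cycle with equal weights.
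We give a short proof that takes the octopus inequality as its only spectral input.
Applying the inequality at every vertex to one and the same eigenvector shows that, in any other representation attaining the gap, the interchange operator of the complete graph acts as $n(n-1)/(n-2)$.
This number has to be an integer, which rules out all $n\geq5$ at once.
The four-vertex case reduces to an identity among three reflections of the plane.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{An exceptional example}

Place particles on the vertices of a connected weighted graph, and let each edge swap the contents of its endpoints at a rate equal to its weight.
One particle performs a random walk, several identical particles form an exclusion process, and distinct particles filling all the vertices form the interchange process.
Summing an eigenfunction of the walk over the particles produces an eigenfunction of the exclusion process with the same eigenvalue.
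The following example, taken from \cite{BC}, shows that such sums need not exhaust the second eigenspace.

\begin{example}\label{ex:cycle}
Give weight $c>0$ to each edge of the cycle $1,2,3,4$.
We call this graph, with any labeling, a \emph{uniform $4$-cycle}.
Its Laplacian has eigenvalues $0,2c,2c,4c$, and the $2c$-eigenspace is spanned by the two vectors $\boldsymbol e_i-\boldsymbol e_j$ with $i,j$ opposite.
Now put two identical particles on the cycle, and let $F$ equal $1$ on $\{1,2\}$ and $\{3,4\}$, $-1$ on $\{2,3\}$ and $\{1,4\}$, and $0$ on the two opposite pairs.
Then $F$ is an eigenfunction of the exclusion Laplacian with eigenvalue $2c$.
It is not of the form $\{i,j\}\mapsto u_i+u_j$, because its sums over complementary pairs are $2,-2,0$ and not all equal.
\end{example}

Can this happen on any other graph?
Belotserkovskiy and Chen \cite{BC} showed that it cannot, even for the interchange process.
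The purpose of this paper is to give a much shorter proof of their result, which is Theorem~\ref{thm:main} below.

\subsection{Known results}

The spectrum of the interchange process on the complete graph was found by Diaconis and Shahshahani \cite{DS}.
Aldous conjectured that the interchange process and the random walk always have the same spectral gap.
Caputo, Liggett, and Richthammer \cite{CLR} proved this by removing one vertex at a time, extending the method of Handjani and Jungreis \cite{HJ}.
Their key estimate, the \emph{octopus inequality}, was conjectured independently by Dieker \cite{Dieker}.
Accounts of the induction in terms of representations appear in \cite{Dieker,Cesi,AKP}.

The proof in \cite{BC} follows the equality cases of this induction at one well-chosen vertex.
It computes the kernel of the octopus operator on a branch of each of $S^{(n-2,2)}$ and $S^{(n-2,1^2)}$, distinguishes cases by the degree of the vertex, treats paths and cycles separately, and needs further arguments for four and for five vertices.
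We know of no other proof.
Among later works, Chen \cite{Chen} uses a related one-vertex analysis to classify equality in the moving particle lemma, and Alon \cite{Alon} compares the lowest eigenvalues of different Specht modules up to multiplicative constants.

\subsection{The equality problem revisited}

We keep the induction of \cite{CLR}, but we do not choose a vertex.
An eigenvector that attains the gap gives equality at all $n$ vertices simultaneously.
The induction hypothesis turns each equality into an eigenvalue equation that does not involve the weights, and the sum of these $n$ equations forces $n-2$ to divide $2$.
No kernel of the octopus operator has to be computed, and the vertex degrees play no role.

Summing over point stabilizers is itself a familiar device.
It underlies the recursion for Kac's walk in \cite{CCL}, and Zhu \cite[Section 2]{Zhu} sums isotypic projections of the stabilizers in a new proof of the octopus inequality.
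Our contribution is its use in the equality problem, together with the short treatments of the $4$-cycle in Lemma~\ref{lem:schur} and Proposition~\ref{prop:22}.

\section{Setup and main results}

Throughout, $G$ is a graph on a set $V$ of $n\geq3$ vertices, with weights $c_{ij}=c_{ji}\geq0$.
The edges are the pairs of positive weight, and $G$ is assumed connected.
We write $\Sym_V$ for the symmetric group on $V$, and abbreviate $V\setminus\{x\}$ to $V\setminus x$.
Representations are real and carry an invariant inner product.

\subsection{Operators on the group algebra}

The \emph{interchange operator} of $G$ and that of the complete graph are
\[
L_G:=\sum_{\{i,j\}\subseteq V}c_{ij}\bigl(\Id-(i,j)\bigr),
\qquad
K_V:=\sum_{\{i,j\}\subseteq V}\bigl(\Id-(i,j)\bigr).
\]
Both are self-adjoint and positive semidefinite in every representation.
On $\R^V$, the operator $L_G$ acts as the graph Laplacian $\cL_G$.
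Let $\gamma(G)>0$ be the second smallest eigenvalue of $\cL_G$.
By Rayleigh's principle,
\begin{equation}\label{eq:rayleigh}
\langle u,\cL_Gu\rangle
=\sum_{\{i,j\}\subseteq V}c_{ij}(u_i-u_j)^2
\geq\gamma(G)\Bigl(\|u\|^2-\frac1n\Bigl(\sum_{i\in V}u_i\Bigr)^2\Bigr),
\qquad u\in\R^V,
\end{equation}
and a mean-zero $u$ that gives equality satisfies $\cL_Gu=\gamma(G)u$.

For $x\in V$, the \emph{reduction} $G_x$ is the graph on $V\setminus x$ with weights
\begin{equation}\label{eq:reduction}
\tilde c_{ij}:=c_{ij}+\frac{c_{ix}c_{jx}}{s_x},
\qquad\text{where } s_x:=\sum_{k\neq x}c_{kx}>0.
\end{equation}
It is connected, since any two neighbors of $x$ become adjacent.
We regard $\Sym_{V\setminus x}$ as the stabilizer of $x$, so that $L_{G_x}$ and $K_{V\setminus x}$ act in every representation of $\Sym_V$.
As in \cite{BC}, we rely on the following result.

\begin{octopus}[{\cite[Theorem 2.3]{CLR}}]
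For every $x\in V$, the operator $L_G-L_{G_x}$ is positive semidefinite in the regular representation of $\Sym_V$, and hence in every representation.
\end{octopus}

\subsection{Specht modules}

The irreducible representations of $\Sym_V$ are the Specht modules $S^\mu$, $\mu\vdash n$; see \cite[Chapter 2]{Sagan}.
Let $\lmin(L_G,S^\mu)$ be the smallest eigenvalue of $L_G$ on $S^\mu$.
We need three textbook facts.

\begin{enumerate}[label=(S\arabic*),wide]
\item\label{it:standard}
The space $\R^V$ is the sum of the constants, which form the trivial representation $S^{(n)}$, and the mean-zero vectors, which form the standard representation $S^{(n-1,1)}$.
In particular $\lmin(L_G,S^{(n-1,1)})=\gamma(G)$.

\item\label{it:fixed}
If $\mu\neq(n),(n-1,1)$, then $\Sym_{V\setminus x}$ fixes no nonzero vector of $S^\mu$.
Indeed, such a vector $f$ would give a nonzero equivariant map $\R^V\to S^\mu$, $\boldsymbol e_{g(x)}\mapsto gf$, contradicting \ref{it:standard}.

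\item\label{it:content}
The central element $K_V$ acts on $S^\mu$ as the \emph{integer}
\[
\kappa_\mu=\binom n2-\sum_{(a,b)\in\mu}(b-a),
\]
where $(a,b)$ is the box in row $a$ and column $b$ of the Young diagram \cite[Exercise 4.17]{FH}.
In particular
\[
\kappa_{(n-1,1)}=n,\qquad
\kappa_{(2,2)}=6,\qquad
\kappa_{(2,1^2)}=8,\qquad
\kappa_{(1^4)}=12.
\]
\end{enumerate}

\subsection{Main results}

\begin{theorem}[Belotserkovskiy and Chen \cite{BC}]\label{thm:main}
Let $G$ be a connected weighted graph on $n\geq3$ vertices, and let $\mu\vdash n$ with $\mu\neq(n),(n-1,1)$.
\begin{enumerate}[label=\textup{(\alph*)},wide]
\item\label{it:exception}
If $G$ is a uniform $4$-cycle and $\mu=(2,2)$, then
$\lmin(L_G,S^{(2,2)})=\lmin(L_G,S^{(3,1)})$.
This eigenvalue has multiplicity $1$ in $S^{(2,2)}$ and multiplicity $2$ in $S^{(3,1)}$.
\item\label{it:strict}
For every other pair $(G,\mu)$, one has
$\lmin(L_G,S^\mu)>\lmin(L_G,S^{(n-1,1)})$.
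\end{enumerate}
\end{theorem}

The multiplicity statements of \cite{BC} follow by decomposing into irreducibles.

\begin{corollary}
Let $m$ be the multiplicity of $\gamma(G)$ in $\cL_G$, and let $W$ be a representation containing exactly $k\geq1$ copies of $S^{(n-1,1)}$.
The smallest positive eigenvalue of $L_G$ on $W$ is $\gamma(G)$.
Its multiplicity is $km$, increased by the number of copies of $S^{(2,2)}$ in $W$ if $G$ is a uniform $4$-cycle.
\end{corollary}

For the interchange process, $W$ is the regular representation, so the multiplicity is $8$ on a uniform $4$-cycle and $(n-1)m$ on every other graph.

\section{The octopus induction scheme at every vertex}\label{sec:scheme}

In this section $n\geq4$ and $\mu\neq(n),(n-1,1)$, and we assume that Theorem~\ref{thm:main} holds for graphs on $n-1$ vertices.
We write the induction of \cite{CLR} for a fixed vector, so that different vertices can be compared.

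\begin{scheme}
For every unit vector $f\in S^\mu$ and every $x\in V$,
\begin{align}
\langle f,L_Gf\rangle&\geq\langle f,L_{G_x}f\rangle\label{ineq:octopus}\\
&\geq\gamma(G_x)\label{ineq:induction}\\
&\geq\gamma(G).\label{ineq:schur}
\end{align}
\end{scheme}

The first line is the octopus inequality.
We now prove the other two, and record what equality in each of them implies.

\subsection{The induction hypothesis}

\begin{lemma}\label{lem:induction}
Inequality \eqref{ineq:induction} holds.
If it is an equality and $G_x$ is not a uniform $4$-cycle, then $K_{V\setminus x}f=(n-1)f$.
\end{lemma}

\begin{proof}
Split $S^\mu$ into an orthogonal sum of irreducible $\Sym_{V\setminus x}$-modules.
Each summand is preserved by $L_{G_x}$, and none is trivial, by \ref{it:fixed}.
By the induction hypothesis and \ref{it:standard}, the operator $L_{G_x}-\gamma(G_x)\Id$ is positive semidefinite on every summand.
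This proves \eqref{ineq:induction}.

If $G_x$ is not a uniform $4$-cycle, the same operator is positive definite on every summand not isomorphic to $S^{(n-2,1)}$.
Equality then forces the components of $f$ in those summands to vanish.
On $S^{(n-2,1)}$, the element $K_{V\setminus x}$ acts as $n-1$, by \ref{it:content}.
\end{proof}

\subsection{The Schur reduction}

The estimate \eqref{eq:extension} below is the harmonic extension argument of \cite{CLR}, in the sharper form used in \cite[Section 3.3]{BC}.
We include its proof.

\begin{lemma}\label{lem:schur}
Inequality \eqref{ineq:schur} holds, and it is strict if $G_x$ is a uniform $4$-cycle.
\end{lemma}

\begin{proof}
Let $w$ be any unit eigenvector of $\cL_{G_x}$ with eigenvalue $\gamma(G_x)$; it has mean zero.
Extend it to $u\in\R^V$ by setting $u_x=y:=s_x^{-1}\sum_{i\neq x}c_{ix}w_i$.
Then
\[
\sum_{i\neq x}c_{ix}(w_i-y)^2
=\sum_{i\neq x}c_{ix}w_i^2-s_xy^2
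=\sum_{\{i,j\}\subseteq V\setminus x}\frac{c_{ix}c_{jx}}{s_x}(w_i-w_j)^2,
\]
so $\langle u,\cL_Gu\rangle=\langle w,\cL_{G_x}w\rangle=\gamma(G_x)$.
Since $\|u\|^2=1+y^2$ and $\sum_iu_i=y$, inequality \eqref{eq:rayleigh} gives
\begin{equation}\label{eq:extension}
\gamma(G_x)\geq\gamma(G)\Bigl(1+\frac{n-1}{n}\,y^2\Bigr)\geq\gamma(G).
\end{equation}

Suppose that $G_x$ is a uniform $4$-cycle and $\gamma(G_x)=\gamma(G)$.
For opposite vertices $i,j$ of the cycle we may take $w=(\boldsymbol e_i-\boldsymbol e_j)/\sqrt2$, by Example~\ref{ex:cycle}.
Then \eqref{eq:extension} forces $y=0$, that is, $c_{ix}=c_{jx}$.
But $\tilde c_{ij}=0$, so $c_{ix}c_{jx}=0$ by \eqref{eq:reduction}.
Thus $c_{ix}=c_{jx}=0$ for both opposite pairs, and $x$ is isolated in $G$, a contradiction.
\end{proof}

\subsection{Summing over the vertices}

\begin{proposition}\label{prop:key}
If $\lmin(L_G,S^\mu)\leq\gamma(G)$, then
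\[
\kappa_\mu=\frac{n(n-1)}{n-2}=n+1+\frac{2}{n-2}.
\]
\end{proposition}

\begin{proof}
Choose a unit vector $f\in S^\mu$ with $\langle f,L_Gf\rangle\leq\gamma(G)$.
For this $f$ and \emph{every} $x\in V$, all three lines of the scheme are equalities.
By Lemma~\ref{lem:schur}, no $G_x$ is a uniform $4$-cycle.
Lemma~\ref{lem:induction} therefore gives $K_{V\setminus x}f=(n-1)f$ for all $x$.
Each pair $\{i,j\}$ lies in exactly $n-2$ of the sets $V\setminus x$, so
\[
(n-2)\kappa_\mu f=(n-2)K_Vf=\sum_{x\in V}K_{V\setminus x}f=n(n-1)f.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

We argue by induction on $n$.
The case $n=3$ is direct, and for $n\geq4$ the induction hypothesis makes Proposition~\ref{prop:key} available.

\subsection{The case $n=3$}

Here $\mu=(1^3)$ is the sign representation, on which $L_G$ is the scalar
\[
2(c_{12}+c_{13}+c_{23})=\operatorname{tr}\cL_G\geq2\gamma(G)>\gamma(G).
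\]

\subsection{The case $n=4$}

By Proposition~\ref{prop:key}, the inequality $\lmin(L_G,S^\mu)\leq\gamma(G)$ requires $\kappa_\mu=6$.
By \ref{it:content}, this excludes $(2,1^2)$ and $(1^4)$ for every $G$.
The next proposition handles the remaining shape.

\begin{proposition}\label{prop:22}
If $n=4$ and $\lmin(L_G,S^{(2,2)})\leq\gamma(G)$, then $G$ is a uniform $4$-cycle.
For a uniform $4$-cycle, Theorem~\ref{thm:main}\,\ref{it:exception} holds.
\end{proposition}

\begin{proof}
The two-dimensional irreducible representation $S^{(2,2)}$ consists of the mean-zero functions on the three pairings $12|34$, $13|24$, $14|23$; see \cite[\S2.3]{FH}.
The transposition $(i,j)$ fixes the pairing that contains $\{i,j\}$ and swaps the other two.
Hence $(1,2)$ and $(3,4)$ act as the same reflection $\tau_1$, and likewise $(1,3),(2,4)$ act as $\tau_2$, and $(1,4),(2,3)$ as $\tau_3$.
The three permutation matrices add up to the all-ones matrix, so $\tau_1+\tau_2+\tau_3=0$ on $S^{(2,2)}$.

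Put $A=c_{12}+c_{34}$, $B=c_{13}+c_{24}$, and $C=c_{14}+c_{23}$, and relabel the vertices so that $A\geq B\geq C$.
Connectedness gives $B>0$.
Substituting $\tau_2=-\tau_1-\tau_3$, we find that on $S^{(2,2)}$
\begin{equation}\label{eq:reflections}
L_G=(B+2C)\Id+(A-B)(\Id-\tau_1)+(B-C)(\Id+\tau_3),
\end{equation}
where the last two terms are positive semidefinite.
On the other hand, the mean-zero vectors $u=(1,1,-1,-1)$ and $v=(1,-1,1,-1)$ have Rayleigh quotients $B+C$ and $A+C$ for $\cL_G$.
In particular $\gamma(G)\leq B+C$.

Suppose that a unit vector $f\in S^{(2,2)}$ has $\langle f,L_Gf\rangle\leq\gamma(G)$.
Then \eqref{eq:reflections} forces
\[
C=0,\qquad \gamma(G)=B,\qquad \tau_3f=-f,\qquad (A-B)(f-\tau_1f)=0.
\]
If $\tau_1f=f$, then $\tau_2f=-\tau_1f-\tau_3f=0$, which is impossible.
So $A=B=\gamma(G)$, and both $u$ and $v$ give equality in \eqref{eq:rayleigh}.
They are therefore eigenvectors of $\cL_G$.
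As $c_{14}=c_{23}=0$, their eigenvalue equations at vertex $1$ read $2c_{13}=\gamma(G)$ and $2c_{12}=\gamma(G)$.
Together with $A=B=\gamma(G)$, this gives
\[
c_{12}=c_{24}=c_{34}=c_{13}=\gamma(G)/2.
\]
Thus $G$ is a uniform $4$-cycle.

Conversely, a uniform $4$-cycle with edge weight $c$ has $A=B=2c$ and $C=0$.
Then \eqref{eq:reflections} becomes $L_G=2c\,(2\Id+\tau_3)$, whose eigenvalues are $2c$ and $6c$.
By Example~\ref{ex:cycle}, the eigenvalues on $S^{(3,1)}$ are $2c,2c,4c$.
\end{proof}

\subsection{Induction for $n\geq5$}

For $n\geq5$ the number $n+1+2/(n-2)$ is not an integer, whereas $\kappa_\mu$ is.
So Proposition~\ref{prop:key} gives
\[
\lmin(L_G,S^\mu)>\gamma(G)=\lmin(L_G,S^{(n-1,1)})
\]
for every $\mu\neq(n),(n-1,1)$.
This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Alon}
G.~Alon,
\emph{Spectral comparison on Specht modules and mixing of the interchange process},
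arXiv:2610.22151 (2026).

\bibitem{AKP}
G.~Alon, G.~Kozma, and D.~Puder,
\emph{On the Aldous--Caputo spectral gap conjecture for hypergraphs},
Math. Proc. Cambridge Philos. Soc. \textbf{179} (2025), 259--298.

\bibitem{BC}
D.~Belotserkovskiy and J.~P. Chen,
\emph{Uniqueness of the second eigenspace of the interchange process},
arXiv:2511.03402 (2025).

\bibitem{CLR}
P.~Caputo, T.~M. Liggett, and T.~Richthammer,
\emph{Proof of Aldous' spectral gap conjecture},
J. Amer. Math. Soc. \textbf{23} (2010), 831--851.

\bibitem{CCL}
E.~A. Carlen, M.~C. Carvalho, and M.~Loss,
\emph{Determination of the spectral gap for Kac's master equation and related stochastic evolution},
Acta Math. \textbf{191} (2003), 1--54.

\bibitem{Cesi}
F.~Cesi,
\emph{A few remarks on the octopus inequality and Aldous' spectral gap conjecture},
Comm. Algebra \textbf{44} (2016), 279--302.

\bibitem{Chen}
J.~P. Chen,
\emph{Rigidity of the moving particle lemma for the interchange process},
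arXiv:2611.18483 (2026).

\bibitem{DS}
P.~Diaconis and M.~Shahshahani,
\emph{Generating a random permutation with random transpositions},
Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 159--179.

\bibitem{Dieker}
A.~B. Dieker,
\emph{Interlacings for random walks on weighted graphs and the interchange process},
SIAM J. Discrete Math. \textbf{24} (2010), 191--206.

\bibitem{FH}
W.~Fulton and J.~Harris,
\emph{Representation theory: a first course},
Graduate Texts in Mathematics, vol.~129, Springer-Verlag, New York, 1991.

\bibitem{HJ}
S.~Handjani and D.~Jungreis,
\emph{Rate of convergence for shuffling cards by transpositions},
J. Theoret. Probab. \textbf{9} (1996), 983--993.

\bibitem{Sagan}
B.~E. Sagan,
\emph{The symmetric group}, 2nd ed.,
Graduate Texts in Mathematics, vol.~203, Springer-Verlag, New York, 2001.

\bibitem{Zhu}
H.~Zhu,
\emph{Universal Pl\"ucker positivity and the Octopus inequality},
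arXiv:2609.03746 (2026).

\end{thebibliography}
\end{document}
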